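# Prune and add: a short proof of the two-source/two-terminal sum-network theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramamoorthy proved that, in a directed acyclic network with two sources or two terminals, all terminals can recover the sum of the sources if and only if every source reaches every terminal. We give one short proof of both cases. Delete edges until no more can be spared, and let every vertex add its inputs. No source is counted twice, because a double count would force three terminals and three sources.

## 1. The theorem

A *network* is a finite directed acyclic graph G, with parallel edges allowed, together with a set S of source vertices and a set T of terminal vertices. Paths are directed sequences of edges and may have length zero. By acyclicity, no path visits a vertex twice. We say that u *reaches* v if there is a path from u to v.

Each source s holds a symbol X_s of a finite field F. These symbols are independent and non-constant. Each edge carries one symbol of F. In a *linear code*, each symbol that a vertex sends or decodes is a linear combination of the symbols it receives and of its own source symbol, if it has one.

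**Theorem** (Ramamoorthy [1, Theorems 1 and 2 and their converses]). *Suppose that |S| ≤ 2 or |T| ≤ 2. All terminals can recover ∑_{s∈S} X_s if and only if every source reaches every terminal. In that case a linear code suffices, over any F, with all local coefficients equal to 0 or 1.*

Since edges have unit capacity, "s reaches t" is exactly the hypothesis "max-flow(s − t) ≥ 1" of [1]. That paper works over GF(2^m) and allows m to be large.

## 2. Previous proofs and what is new

**The original proof** [1] treats the two cases separately. For two sources it takes a multicast code from [5] and modifies it by an algorithm. For two terminals it constructs a minimal subgraph with exactly one path from each source to each terminal [1, Lemma 2], and lets each vertex add its inputs. That construction is the main difficulty. It is an induction on the number of sources, with path colouring, graph surgery and three cases.

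**The simplest previous proof I know** is the one given by Ramamoorthy and Langberg [2, Section IV], which uses a theorem of Rai and Dey. Written out in full, it has three steps.

1. For two sources, use *greedy encoding*: each vertex sends the sum of the sources upstream of it. One checks that a vertex can always form this sum from its inputs.
2. Express the transfer matrix of a general linear code as a sum of path gains, in the framework of [5].
3. Given a code, construct a code on the reversed network and show that its transfer matrix is the transpose [3, Theorem 5; see also 4]. For two terminals, apply step 1 to the reversed network and convert the resulting code back.

**What is new** is the proof of the Lemma below, which I have not found in the literature. It replaces the induction of [1] by the observation that three particular terminals are distinct. This gives a self-contained proof of the whole Theorem with a single code. There is no multicast theorem, greedy rule, transfer matrix or conversion of codes, and the only algebra is counting paths by their last edge. Greedy encoding is already very short for two sources alone, so the saving is in the two-terminal case and in proving both cases at once.

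The plan of adding along unique paths is Ramamoorthy's [1]. Passing to an edge-minimal network is a standard device in multicast coding [6, 7]. The proof below uses no result from these or any other papers.

## 3. The proof

Call a network *minimal* if deleting any one edge leaves some source unable to reach some terminal that it reached before.

**Lemma.** *If a minimal network has two different paths from a source s to a terminal t, then s reaches at least three terminals and t is reached by at least three sources.*

*Proof.* Every edge e, say with tail v, has a *private terminal* t_e: a terminal that v reaches, but only by paths that begin with e. Otherwise every source–terminal path through e could be rerouted at v to avoid e, contradicting minimality.

Neither of the two given paths extends the other, since no path visits t twice. So they leave some vertex v by different edges e and f. From v,

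- t_e is reached only through e;
- t_f is reached only through f;
- t is reached both through e and through f.

Hence t_e, t_f and t are three different terminals, and s reaches all of them.

Reversing all edges and exchanging S with T preserves minimality, so the same argument gives three sources that reach t. ∎

*Proof of the Theorem.* Suppose that every source reaches every terminal.

**Prune.** Delete edges, in any order, for as long as this remains true. The remaining network H is minimal. Let p(s,v) be the number of paths from s to v in H. Since |S| ≤ 2 or |T| ≤ 2, the Lemma gives p(s,t) = 1 for all s ∈ S and t ∈ T.

**Add.** Put X_v = 0 for v ∉ S. In topological order, each vertex v computes

$$Y_v = X_v + \sum_{\text{edges } u\to v \text{ of } H} Y_u$$

and sends Y_v on all its outgoing edges in H. Deleted edges carry 0. This is a linear code with local coefficients 0 and 1.

Classifying paths by their last edge gives

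$$p(s,v) = \mathbf 1_{\{v=s\}} + \sum_{\text{edges } u\to v \text{ of } H} p(s,u).$$

By induction along the topological order, Y_v = ∑_{s∈S} p(s,v) X_s. In particular, every terminal t obtains Y_t = ∑_{s∈S} X_s.

Conversely, suppose that s does not reach t. Under any code, changing X_s alone changes the sum but changes nothing that t sees. So t cannot recover the sum. ∎

## 4. Remarks

These remarks are not needed for the proof.

**1. Other alphabets.** The code uses only addition, so it works over any abelian group.

**2. More sources and terminals.** The Lemma does not restrict |S| or |T|, and does not assume that all pairs are connected. Consider any network with the following property: whenever a source s reaches a terminal t, either s reaches at most two terminals or t is reached by at most two sources. Prune while preserving which sources reach which terminals. The Lemma gives p(s,t) = 1 for every connected pair. So the same code gives each terminal the sum of the sources that reach it.

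**3. Finding the code.** One pass through the edges suffices, because an edge that cannot be deleted remains so after further deletions. In the setting of the Theorem, testing an edge takes at most two graph searches, run forward from the sources or backward from the terminals. The code is therefore found in time O(|E|(|V| + |E|)).

**4. Three is the right number.** Take sources s, s₁, s₂, terminals t, t₁, t₂ and two more vertices a₁, a₂. For i = 1, 2, include the edges

$$s\to a_i,\qquad s_i\to a_i,\qquad a_i\to t,\qquad a_i\to t_i,\qquad s_i\to t_{3-i}.$$

There are two paths from s to t, and exactly one path for each of the other eight source–terminal pairs. Those eight paths cover all the edges, so the network is minimal. Thus neither "three" in the Lemma can be increased. The Theorem itself is also known to fail for three sources and three terminals [2, 8], a case characterized by Shenvi and Dey [9].

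## References

[1] A. Ramamoorthy, "Communicating the sum of sources over a network," *Proc. IEEE ISIT*, 2008. arXiv:0805.0051.

[2] A. Ramamoorthy and M. Langberg, "Communicating the sum of sources over a network," *IEEE J. Sel. Areas Commun.* 31(4), 2013. arXiv:1001.5319.

[3] B. K. Rai and B. K. Dey, "Feasible alphabets for communicating the sum of sources over a network," *Proc. IEEE ISIT*, 2009. arXiv:0901.2198.

[4] B. K. Rai and B. K. Dey, "On network coding for sum-networks," *IEEE Trans. Inf. Theory* 58(1), 2012. arXiv:0906.0695.

[5] R. Koetter and M. Médard, "Beyond routing: an algebraic approach to network coding," *Proc. IEEE INFOCOM*, 2002.

[6] C. Fragouli and E. Soljanin, "Information flow decomposition for network coding," *IEEE Trans. Inf. Theory* 52(3), 2006.

[7] M. Langberg, A. Sprintson and J. Bruck, "The encoding complexity of network coding," *IEEE Trans. Inf. Theory* 52(6), 2006.

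[8] B. K. Rai, B. K. Dey and A. Karandikar, "Some results on communicating the sum of sources over a network," 2008. arXiv:0811.0285.

[9] S. Shenvi and B. K. Dey, "On the solvability of 3-source 3-terminal sum-networks," 2010. arXiv:1001.4137.
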